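\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

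\title{Fusion systems with a pearl over a large field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exotic fusion systems; polynomial fusion systems; pearls; abelian essential}
\subjclass[2020]{20D20; 20D15; 20D05}

\begin{abstract}
Let $p\ge5$ be a prime and $q\ge p^3$ a power of $p$. We classify the simple saturated fusion systems which have an essential subgroup $P\times C$ such that $\SL_2(q)$ acts naturally on $P$ and trivially on $C$. No condition is imposed on $C$, on the underlying $p$-group or on the local subsystems. The list consists of polynomial fusion systems and two further families of exotic examples. One of these has more than $q^2/\log_pq$ members on groups of order at most $q^{p+2}$.
\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system is \emph{exotic} if no finite group induces it on a Sylow $p$-subgroup. Such systems are plentiful at odd primes, and it is a basic problem to explain how their large families arise \cite[Question III.7.4]{AKO}. Much of what is known comes from fixing a class of $p$-groups and listing the systems $\F$ on them with $O_p(\F)=1$, which are called \emph{core-free}. Here we fix a single essential subgroup and leave the $p$-group arbitrary.

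Let $q=p^m$. Write $V_n(q)$ for the $\SL_2(q)$-module of homogeneous polynomials of degree $n$ in two variables, and $\Lambda(q)$ for the dual of $V_p(q)$. Their semidirect products with a Sylow $p$-subgroup of $\SL_2(q)$ are denoted by $S_n(q)$ and $S_\Lambda(q)$. Building on a construction of Clelland and Parker \cite{CP}, Grazian, Parker, Semeraro and van Beek \cite{GPSvB} describe an explicit list of \emph{polynomial} fusion systems, nearly all exotic. They prove that, for $q>p\ge5$, every core-free saturated fusion system on $S_\Lambda(q)$, or on $S_n(q)$ with $1\le n\le p-1$, is polynomial \cite[Theorems 1.1 and 1.3]{GPSvB}. Each polynomial system has an essential subgroup which is either isomorphic to $S_1(q)$ or of the following kind.

\begin{definition}\label{d:pearl}
An essential subgroup $E$ of a saturated fusion system $\F$ is a \emph{$q$-pearl} if $E=P\times C$ and $O^{p'}(\Aut_\F(E))=K\times\Inn(E)$, where $K\cong\SL_2(q)$ centralises $C$ and $P$ is a natural $K$-module.
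\end{definition}

For $q=p$ and $C=1$ these are the abelian pearls of Grazian \cite{Gra}. They occur only in groups of maximal class, whose fusion systems are described in \cite{GP}. Van Beek \cite{vB} found $p^2$-pearls in exotic systems related to the Thompson group and the Monster. He suggested that all these examples belong to a larger class, an odd counterpart of the obstructions to pushing up which Aschbacher \cite{Asc10} determined in systems of characteristic $2$-type. Our first theorem determines the systems with a $q$-pearl when $p\ge 5$ and $q\ge p^3$, without assuming characteristic $p$-type.

\begin{theorem}\label{t:main}
Suppose that $p\ge5$, $q\ge p^3$, and $\F$ is a core-free saturated fusion system with a $q$-pearl $P\times C$. Then an $\F$-conjugate of $P$ lies in a subnormal subsystem of $\F$ which is isomorphic to one of the following:
\begin{enumerate}
\item a polynomial fusion system;
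\item $\F(\ell,q;\gamma)$, where $\frac{p+1}2\le\ell\le p-2$ and $0\ne\gamma\in\FF_q$; or
\item $\F(p,q;\alpha,\beta,\eps)$, where $0\ne(\alpha,\beta,\eps)\in\FF_q^3$.
\end{enumerate}
In particular, if $\F$ is simple then $\F$ is one of these systems.
\end{theorem}

We call the systems in (2) and (3) \emph{twisted}. They are defined in Section \ref{s:new}. Their $p$-groups are obtained from $S_n(q)$ and $S_\Lambda(q)$ by inserting power and commutator relations which involve the Frobenius automorphism.

\begin{theorem}\label{t:new}
Suppose that $p\ge5$ and $q=p^m>p$. Every twisted system is saturated, simple and exotic, and has a $q$-pearl. The systems $\F(p,q;\alpha,\beta,\eps)$ are supported on groups of order at most $q^{p+2}$ and fall into more than $q^2/m$ isomorphism classes.
\end{theorem}

The paper \cite{GPSvB} is part of a project concerning abelian essential subgroups which are normal in $S$ (see \cite{GLPSvB} for related results on modules). Theorem \ref{t:main} applies to the abelian essential subgroups which are not normal, and to essential subgroups for which pushing up fails.

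\begin{corollary}\label{c:main}
Suppose that $p\ge5$, $\F$ is a simple saturated fusion system on $S$, and $E$ is an essential subgroup with $|N_S(E):E|\ge p^3$. Assume that either
\begin{enumerate}
\item $E$ is abelian and not normal in $S$; or
\item the model of $N_\F(E)$ is not generated by the normalisers of the non-trivial characteristic subgroups of $N_S(E)$.
\end{enumerate}
Then $\F$ is polynomial or twisted.
\end{corollary}

The remaining polynomial systems can also be recognised from one essential subgroup.

\begin{theorem}\label{t:special}
Suppose that $p\ge5$, $q\ge p^3$, and $\F$ is a saturated fusion system on $S$ with an essential subgroup $E\cong S_1(q)$ such that $O^{p'}(\Out_\F(E))\cong\SL_2(q)$. Then $S\cong S_n(q)$ for some $2\le n\le p-1$. In particular, if $\F$ is core-free then $\F$ is polynomial.
\end{theorem}

Some bound on $q$ is needed in Theorem \ref{t:main}. The alternating groups of degree at least $p^2$ have $p$-pearls. The $5$-fusion system of the Monster is simple \cite[Theorem C]{vB}, and the maximal subgroup $5^4{:}(3\times\SL_2(25)).2$ gives it a $25$-pearl. We do not obtain a classification when $q\le p^2$ or $p\le3$. Our proofs use the Classification of Finite Simple Groups through the results that we quote.

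The proof of Theorem \ref{t:main} has three stages. We first extend a torus $H$ of $K$ to as large a $p$-group $R$ as possible, and find $M=[R,H]$ from the weights of $H$. This adapts the normaliser towers of \cite{Gra}. Next we list the essential subgroups when $S=R$. The eigenvalue argument which locates them follows \cite[Section 6]{GPSvB}. Finally we deal with the case in which $M$ has several conjugates. This case really occurs, for instance in wreath products, and it is the price of allowing $C$ to be arbitrary. We show that it always produces a proper normal subsystem, much as in the component theorem for groups \cite{Asc75}.

Section \ref{s:groups} contains the results on $p$-groups, and Section \ref{s:new} the construction of the twisted systems. Section \ref{s:rec} collects facts about strongly $p$-embedded subgroups and quadratic action. The second and third stages occupy Sections \ref{s:ess} and \ref{s:conj}, and the proofs are completed in Section \ref{s:end}.

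We follow \cite{AKO} for fusion systems, and write maps on the right. We put $[A,B;1]=[A,B]$ and $[A,B;n]=[[A,B;n-1],B]$, and write $\gamma_n(A)$ for the terms of the lower central series. Throughout, $p\ge5$ and $\KK$ is the field of order $q=p^m$. We assume that $m\ge3$, except in Section \ref{s:new}.

\section{The structure of $p$-groups containing a pearl and their automorphisms}\label{s:groups}

Let $H=\{h_\lambda\mid\lambda\in\KK^*\}$ be a copy of $\KK^*$. Write $\KK_i$ for the $\FF_pH$-module $\KK$ on which $h_\lambda$ acts as $\lambda^i$. The \emph{weights} of an $\FF_pH$-module are the residues $j$ modulo $q-1$ such that the character $h_\lambda\mapsto\lambda^j$ occurs after extending scalars to $\KK$. Thus the weights of $\KK_i$ are the $ip^e$.

We write weights with $m$ digits in base $p$. For $1\le i\le p$, a weight of $\KK_i$ has a single non-zero digit, which is $i$ if $i<p$ and $1$ if $i=p$. A weight of $\KK_{p+1}$ has two cyclically adjacent digits $1$, and a weight of $\KK_{-1}$ has digit sum $m(p-1)-1$. Since $m\ge3$, inspection of digits gives the following.

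\begin{lemma}\label{l:digits}
\begin{enumerate}
\item The modules $\KK_{-1},\KK_1,\dots,\KK_{p+1}$ are non-trivial and irreducible. The only isomorphism between them is $\KK_1\cong\KK_p$.
\item A sum of two weights of $\KK_1\oplus\dots\oplus\KK_{p+1}$ is neither $0$ nor a weight of $\KK_{-1}$.
\item If two weights and their sum each have a single non-zero digit, then the first two digits are in the same position and add up to at most $p$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:multfree}
Let $H$ act on a $p$-group $Q$ with no repeated non-trivial composition factor. Then $C_Q(H)$ centralises $[Q,H]$.
\end{lemma}
\begin{proof}
Let $Q_0$ be a minimal $H$-invariant subgroup of $Z(Q)$ and let $c\in C_Q(H)$. By induction, $y\mapsto[y,c]$ is an $H$-homomorphism $[Q,H]\to Q_0$. If it is non-trivial, then $Q_0$ is a non-trivial module which occurs in both its image and its kernel.
\end{proof}

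\begin{hypothesis}\label{h:R}
The group $H$ acts on a finite $p$-group $R$. There are $H$-invariant subgroups $X=\{x(t)\}\cong\KK_{-1}$, $Z=U_1=\{u_1(a)\}\cong\KK_1$, $U_2=\{u_2(a)\}\cong\KK_2$ and $C\le C_R(H)$ such that
\[E=X\times Z\times C,\qquad T=N_R(E)=\bigl(X\ltimes(Z\times U_2)\bigr)\times C,\qquad [u_2(a),x(t)]=u_1(at).\]
\end{hypothesis}

We assume this for the rest of the section.

\begin{definition}
Let $2\le\ell\le p+1$. A \emph{ladder} of length $\ell$ is a chain of $XH$-invariant subgroups
\[C=W_0<W_1=CZ<W_2=CZU_2<\dots<W_\ell=W\]
of $R$, with $W_1,\dots,W_\ell$ normal in $N=X\ltimes W$, together with $H$-isomorphisms $\pi_i:W_i/W_{i-1}\to\KK_i$. We require that $\pi_1(u_1(a))=a$, and that $[w,x(t)]\in W_{i-1}$ with $\pi_{i-1}([w,x(t)])=\pi_i(w)t$ whenever $w\in W_i$ and $i\ge2$.
\end{definition}

By \emph{layer} $i$ we mean $W_i/W_{i-1}$ if $i\ge2$, and $Z$ if $i=1$. Given a ladder, set
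\[M=[N,H],\qquad D=M\cap W,\qquad D_i=M\cap W_i.\]
Then $C=C_N(H)$, $N=MC$ and $M=XD$, and $D$ is generated by the $X$-conjugates of $[W,H]$. We regard $p$-groups of class less than $p$ as Lie rings by the Lazard correspondence \cite{Laz}.

\begin{lemma}\label{l:ladder}
For every ladder, $\ell\le p$, $Z\le Z(N)$, $W'\le W_1$ and $[M,C]\le Z$. If $\ell<p$ then $[M,C]=1$. Moreover, $D$ has class less than $p$.
\end{lemma}
\begin{proof}
Let $B=\langle Z^W\rangle\le Z(W_1)$. Since $B=Z[B,W]>[B,W]$, we have $Z\cap[B,W]=1$, and so $[B,W]\le C$. If $[B,W]\ne1$, commutation induces a non-zero $H$-invariant pairing $Z\times W\to\FF_p$. This is impossible, as $\KK_{-1}$ does not occur in $W$. So $Z\le Z(N)$. Lemma \ref{l:multfree}, applied to $W/Z$, or to $W$ if $\ell<p$, gives the claims about $[M,C]$.

Suppose that $W'\not\le W_1$, and take $k$ minimal with $W'\le W_k$. Commutation gives a non-zero alternating map from $W/W_k$ to layer $k$. So a weight of $\KK_k$ is the sum of two distinct weights from layers $i$ and $j$, where $2\le k<i\le j$. If $j\le p$, the two digits are in the same position and add up to $k$. This forces $i=j=p$, and then the weights are equal. Hence $j=p+1$, and the sum has a single non-zero digit only if $i=p-1$ and $k=2$. Thus $W'\le W_2$ always, and $W'\le W_1$ if $\ell\le p$.

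As $[W_2,D]\le W_1$ and $[W_1,D]\le Z$, the class of $D$ is at most $4$. Suppose that $\ell=p+1$, and let $v\ne0$ lie in the $\KK_{p+1}$-isotypic component of the Lie ring $D$. Then $pv=0$, so $v(x-1)^p=v(x^p-1)=0$ for $x=x(1)$. But $\pi_1(v(x-1)^p)=\pi_{p+1}(v)\ne0$, a contradiction.
\end{proof}

The Lie ring $D$ is the direct sum of its $H$-isotypic components, and the trivial component is $D_0$. For $2\le i\le\min\{\ell,p-1\}$, write the $\KK_i$-component as $U_i=\{u_i(a)\}$, where $\pi_i(u_i(a))=a$. If $\ell<p$, the $\KK_1$-component is $Z$. If $\ell=p$, it is an extension $U_p$ of $Z$ by $\KK_p$, and $u_p(a)$ denotes any of its elements with $\pi_p(u_p(a))=a$. Put
\[z(s)=u_1(s^{1/p}),\]
so that $z:\KK_p\to Z$ is an $H$-isomorphism.

\begin{proposition}\label{p:coord}
We have $[W,D]\le Z$. There is a surjective additive map $\kappa:\KK\to D_0$, which is zero if $\ell<p$, such that
\begin{equation}\label{e:action}
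u_i(a)^{x(t)}=u_i(a)+\sum_{k=1}^{i-1}u_{i-k}\Bigl(\frac{at^k}{k!}\Bigr)+\delta_{ip}\,\kappa(at^p).
\end{equation}
If $\ell<p$, there is $\gamma\in\KK$, with $\gamma=0$ unless $\frac{p+1}2\le\ell\le p-2$, such that
\begin{equation}\label{e:gamma}
[u_i(a),u_{p-i}(b)]=z((-1)^i\gamma ab)\qquad(p-\ell\le i\le\ell).
\end{equation}
If $\ell=p$, there are $\alpha,\beta,\eps\in\KK$ and a homomorphism $\psi:C\to\KK$ such that, for $c\in C$,
\begin{equation}\label{e:abe}
\begin{aligned}
p\,u_p(a)&=z(\alpha a),&[u_p(a),u_{p-1}(b)]&=z(\eps a^{1/p}b),\\
[u_p(a),c]&=z(a\psi(c)),&\psi(\kappa(s))&=\beta s+\eps s^{1/p}.
\end{aligned}
\end{equation}
All other commutators $[U_i,U_j]$ and $[U_i,C]$ are trivial.
\end{proposition}
\begin{proof}
We prove \eqref{e:action} by induction on $i\ge2$. Let $e(a,t)\in D_{i-2}$ be the left side minus the first two terms on the right. It is $H$-equivariant and additive in $a$. Induction and the binomial theorem give
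\[e(a,t+t')=e(a,t)^{x(t')}+e(a,t').\]
Suppose that $e\ne0$, and take $j$ minimal such that $D_j$ contains its values. Then $e$ is bi-additive modulo $D_{j-1}$, where $D_{-1}=0$. So a weight of $\KK_i$ is a weight of $D_j/D_{j-1}$ plus a power of $p$. As $j\le i-2$, this forces $j=0$ and $i=p$. Applying $h_t$ gives $e(a,t)=e(at^p,1)$, and we set $\kappa(s)=e(s,1)$.

Brackets of non-trivial components lie in $D_1=Z\oplus D_0$, and hence in $Z$ by Lemma \ref{l:digits}(2). So $[W,D]\le Z$, and brackets agree with commutators. The non-trivial components and $\kappa(\KK)$ span an $XH$-invariant ideal containing $[W,H]$. This ideal is $D$, so $\kappa$ is surjective.

An equivariant bi-additive map $\KK_i\times\KK_j\to\KK_p$ is a linear combination of monomials $a^{p^e}b^{p^f}$ with $ip^e+jp^f\equiv p$. For $2\le j\le i\le p$, the only such monomials are $ab$ with $i+j=p$, and $a^{1/p}b$ with $(i,j)=(p,p-1)$. Write $[u_i(a),u_{p-i}(b)]=z(\gamma_iab)$. Applying $x(t)$ to $[u_i(a),u_{p+1-i}(b)]=0$ gives $\gamma_{i-1}+\gamma_i=0$. If $\ell\ge p-1$ then $\gamma_1=0$, and all $\gamma_i$ vanish. This gives \eqref{e:gamma}.

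Let $\ell=p$. Lemma \ref{l:ladder} for the ladder of length $p-1$ shows that $[U_i,C]=1$ for $i<p$. Multiplication by $p$ and commutation with $c\in C$ induce $H$-homomorphisms $U_p/Z\to Z$, which define $\alpha$ and $\psi$. Put $\phi(s)=\psi(\kappa(s))$. Applying $x(t)$ to $[u_p(a),u_p(b)]=0$ gives
\begin{equation}\label{e:phi}
\eps(a^{1/p}b-b^{1/p}a)t+a\phi(bt^p)-b\phi(at^p)=0.
\end{equation}
With $a=t=1$, this reads $\phi(b)=(\phi(1)-\eps)b+\eps b^{1/p}$.
\end{proof}

Suppose that $D$ is elementary abelian. If $D_0=1$, then \eqref{e:action} is the action on $V_{\ell-1}(q)$ in the basis $x^{\ell-i}y^{i-1}/(i-1)!$, so $M\cong S_{\ell-1}(q)$. If $|D_0|=q$, it is the action on the divided powers of degree $p$, so $M\cong S_\Lambda(q)$.

Identify $\Pi=N/W_{\ell-1}$ with $\KK^2$ by $x(t)w\mapsto(t,\pi_\ell(w))$. Its one-dimensional $\KK$-subspaces are called \emph{lines}. Two of them are the images of $X$ and $W$, and we call these the line $X$ and the line $W$. Set $\gamma'=\gamma$ if $\ell=p-2$ and $\gamma'=0$ otherwise, and set $\psi=0$ if $\ell<p$. If $y\in N$ has image $(t,b)$ and $c\in C$, then
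\begin{equation}\label{e:U2}
[u_2(a)c,y]\in z\bigl(a^pt^p+(\gamma'a-\psi(c))b\bigr)C.
\end{equation}

\begin{lemma}\label{l:facts}
The following hold.
\begin{enumerate}
\item $M'=\Phi(M)=D_{\ell-1}$, $[M,N;\ell-1]=\gamma_\ell(M)=Z$ and $Z(M)\le D_1\cap Z(N)$. Also $[W_2,M]=[D_2,N]=Z$ and $[D_2,W_{\ell-1}]=1$.
\item $N/W_{\ell-2}\cong S_1(q)$. Abelian subgroups of $N$ map into lines of $\Pi$. If the images of two subgroups in $N/W_{\ell-2}$ commute and generate it, then one of the subgroups lies in $W_{\ell-1}$.
\item Let $y\in N\setminus W$. For $i\ge3$, commutation with $y$ maps layer $i$ bijectively to layer $i-1$. Thus $C_W(y)\le W_2$. Moreover, $|[U_2,y]|\ge q/p$.
\item Let $B\le N$ be abelian with $[B,U_2]\ne1$. If its image in $\Pi$ has order at least $p^2$, then $C_{W_2}(B)\le W_1$.
\item Let $B\le N$ with $[B,M]\ne1$, and let $Y$ be the first of $D_1,\dots,D_\ell,M$ which does not centralise $B$. Then $[Y,N]\le C_Y(B)$, and $Y/C_Y(B)$ is elementary abelian of order at least $q/p$. If $y\in Y\setminus C_Y(B)$, then $[B,y]\not\le C$.
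\item Every element with image $(1,0)$ is $N$-conjugate to an element $y$ with $C_N(y)\le E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1)--(3) are read off from Proposition \ref{p:coord}. For (2), note that centralisers of non-central elements of $S_1(q)$ are abelian.

For (4), fix $a\ne0$ in \eqref{e:U2}. On a line $b=\nu t$, the argument of $z$ vanishes for at most $p$ values of $t$. If $B$ maps into the line $W$, then $\gamma'\ne0$ and $\psi=0$, and the argument vanishes only for $b=0$.

In (5), $[Y,N]$ lies in the preceding term, or in $Z$ if $Y=D_1$. Either $Y\le D_2$, or $B\le W$ by (3). So if $Y\le D$, commutation with a suitable element of $B$ is a non-zero map $Y\to Z$. In the coordinate given by $\pi_i$, or by $\kappa$ if $Y=D_1$, it has the form $s\mapsto z(c_1s+c_2s^{p^{\pm1}})$. Its image therefore has order at least $q/p$. If $Y=M$, then $B\le W$ and $B\not\le W_1$, so $[B,y]\not\le C$ for all $y\in M\setminus D$.

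For (6), conjugate by elements of $W_\ell,\dots,W_3$ in turn, using (3), to reach $y\in x(1)W_1$. Working modulo $W_1$ gives $C_N(y)\le T$, and $C_T(y)\le E$.
\end{proof}

\begin{lemma}\label{l:aut}
Let $g\in\Aut(N)$ satisfy $M^gW_{\ell-1}=N$.
\begin{enumerate}
\item $g$ normalises $W_1,\dots,W_{\ell-1}$ and acts semilinearly on $\Pi$.
\item If $g$ fixes the line $X$, then $E^g$ is $N$-conjugate to $E$.
\item If $Z^g=Z$ and $g$ acts on $\Pi$ by $(t,b)\mapsto(\xi t,\eta b)$, then $g$ acts on layer $i$ as $\eta\xi^{\ell-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le i<\ell$ we have $W_i=C\gamma_{\ell-i+1}(N)$. So $g$ normalises $W_i$ as soon as $C^g\le W_i$. If $\ell<p$, then $N=M\times C$ and $M^g$ covers $N/C$. Hence $C^g$ maps into $Z(N/C)=W_1/C$.

If $\ell=p$, then $M^g$ covers $N/W_1$ and $[M^g,C^g]\le Z(N)\le W_1$, so $C^g\le W_2$. It follows that $g$ normalises $W=C_N(W_{p-1}/W_{p-3})$. Now Lemma \ref{l:facts}(4) with $B=X^g$ gives $C^g\le W_1$.

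Thus the action of $g$ on $\Pi$ comes from an automorphism of $N/W_{\ell-2}$; if $\ell=2$, follow $g|_M$ by the projection onto $M$. It therefore permutes the lines, and so is semilinear. Part (2) follows from Lemma \ref{l:facts}(6), since $E^g$ centralises $X^g$. Part (3) follows by taking commutators with $X$.
\end{proof}

\begin{proposition}\label{p:tower}
There is a ladder with $N=R$.
\end{proposition}
\begin{proof}
Take a ladder of maximal length $\ell\le p$, and suppose that $\Gamma=N_R(N)>N$. In a $\Gamma H$-chief series of $N$, the factors not centralised by $H$ are covered by $M$, and hence by $M^g$ for each $g\in\Gamma$. The other factors are covered by $C$. So Lemma \ref{l:aut} applies to each $g\in\Gamma$. Since $N_R(E)\le N$, the stabiliser in $\Gamma$ of the line $X$ is $N$.

Now $C_\Pi(\Gamma)$ is a non-zero submodule of $\KK_{-1}\oplus\KK_\ell$ which does not contain the line $X$. It is therefore the line $W$, and $\Gamma$ centralises the irreducible quotient. As $g\in\Gamma$ permutes the lines, it acts by $(t,b)\mapsto(t,b-\pi(g)t)$ for some $\pi(g)\in\KK$. This defines an injective $H$-homomorphism $\pi:\Gamma/N\to\KK_{\ell+1}$, which is onto by irreducibility.

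By Lemma \ref{l:digits}, $\Gamma/W$ is abelian and $N/W$ has an $H$-invariant complement $W_{\ell+1}/W$ in it. With $\pi_{\ell+1}=\pi$ we obtain a longer ladder, a contradiction.
\end{proof}

From now on $N=R$. A subgroup $F$ with $M\le F\le R$ again satisfies Hypothesis \ref{h:R}, with $C\cap F$ in place of $C$, and has the same $M$ and $\Pi$. So our results apply to $F$ as well.

\begin{proposition}\label{p:aut}
Let $H\le G\le\Aut(R)$, where $G$ normalises $Z$ and $O_p(G)=\Inn(R)$. Then Lemma \ref{l:aut} applies to every element of $G$. Suppose also that each $p$-element of $G$ which fixes the line $X$ centralises $\Pi$. Then $G$ normalises $M$ and preserves the pair of lines $\{X,W\}$. If $G$ fixes both lines, then $H\Inn(R)\trianglelefteq G$.
\end{proposition}
\begin{proof}
Let $g\in G$. By Lemma \ref{l:facts}(2), one of $M^g$ and $C^g$ lies in $W_{\ell-1}$. It is not $M^g$, because $\gamma_\ell(M^g)=Z$ and $\gamma_\ell(W_{\ell-1})\le C$. This proves the first claim.

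The group $G_1=\langle H^G\rangle$ centralises $W_1/Z$. So $C_{G_1}(\Pi)$ is a $p$-group by Lemma \ref{l:aut}(3), and it lies in $\Inn(R)$.

Let $\bar G$ be the image of $G$ in $\mathrm{P\Gamma L}_2(q)$. The order of $\bar H$ is at least $(q-1)/(p+1)$, which exceeds $r+1$ for every proper subfield $\FF_r$ of $\KK$. By Dickson's list, $\bar G\cap\mathrm{PGL}_2(q)$ contains $\PSL_2(q)$, has a non-trivial normal $p$-subgroup, or is a cyclic or dihedral $p'$-group. The first case contradicts our assumption. In the second, the group induced by $G$ on $\Pi$ has a normal $p$-subgroup $Q=[Q,H]\ne1$. Then $O_p(G_1)\not\le\Inn(R)$, which is impossible.

Hence $\bar H\trianglelefteq\bar G$, and $G$ permutes the two lines fixed by $H$. So $G_1$ acts diagonally on $\Pi$, and $G_1\Inn(R)/\Inn(R)$ is an abelian $p'$-group. It equals $H\Inn(R)/\Inn(R)$ if $G$ fixes both lines. In any case, $H^g$ has an $R$-conjugate $H_1$ which commutes with $H$. Then $H_1$ normalises $M$ and has no non-trivial fixed points on $M/\Phi(M)\cong\Pi$. Thus $M\le[R,H_1]=M^g$.
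\end{proof}

\section{Two families of exotic fusion systems}\label{s:new}

In this section $m\ge2$, and we read the formulas of Proposition \ref{p:coord} as definitions.

\begin{notation}\label{n:groups}
(1) Let $\frac{p+1}2\le\ell\le p-2$ and $\gamma\in\KK^*$. Give $D=U_1\oplus\dots\oplus U_\ell$ the bracket \eqref{e:gamma}, and set $D_0=0$.

(2) Let $\ell=p$ and $0\ne(\alpha,\beta,\eps)\in\KK^3$. Put $\kappa(s)=\beta s+\eps s^{1/p}$ and $D_0=\kappa(\KK)$, and let $\psi:D_0\to\KK$ be the inclusion. If $\alpha=0$, let $U_p=Z\oplus\KK_p$. Otherwise let $U_p$ be the ring of Witt vectors of length $2$ over $\KK$, with $h_\lambda$ acting as the Teichm\"uller lift of $\lambda^p$, and identify $Z$ with $pU_p$ by \eqref{e:abe}. Give $D=D_0\oplus U_2\oplus\dots\oplus U_p$ the bracket \eqref{e:abe}.

In both cases, $X$ acts by \eqref{e:action}, and $X$ and $H$ centralise $D_0$.
\end{notation}

The bracket is alternating and $H$-equivariant, and its values are central. So $D$ is a Lie ring of class at most $2$, and $v\cdot w=v+w+\frac12[v,w]$ makes it a group.

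We check that $X$ preserves the bracket. In (1), the operator $\partial:u_i(a)\mapsto u_{i-1}(a)$ is skew for the $\KK$-bilinear form in \eqref{e:gamma}, and $x(t)$ acts as $\exp(t\partial)$. In (2), the only condition is \eqref{e:phi}, and this holds for $\phi(s)=\beta s+\eps s^{1/p}$.

The group $S=X\ltimes D$ satisfies Hypothesis \ref{h:R} with $C=D_0$. Moreover, $S=[S,H]$ and $Z(S)=Z$.

\begin{lemma}\label{l:sat}
Suppose that $S$ satisfies Hypothesis \ref{h:R} with $C$ abelian. Let $K=\SL_2(q)$ act naturally on $P=X\times Z=\KK^2$ and trivially on $C$, and put $\F(S)=\langle H,K\rangle_S$. Then $\F(S)$ is saturated and $E$ is a $q$-pearl.

If $\E$ is a saturated subsystem on $S_1\ge T$ which contains $K$, then $\Aut_\E(S_1)$ contains the restriction of an $S$-conjugate of $H$. In particular, $O^{p'}(\F(S))=\F(S)$.
\end{lemma}
\begin{proof}
By \cite[Proposition 5.1]{BLO}, a saturated system $\F_0$ remains saturated when the automiser of a fully normalised subgroup $E$ is enlarged to a group $K$, provided that $E$ is minimal among centric subgroups and $\Out_{\F_0}(E)$ is strongly $p$-embedded in $K/\Inn(E)$. Take $\F_0=\F_S(S\rtimes H)$. Here $E=C_S(E)$, and $\Aut_{\F_0}(E)=U_2H$ is a Borel subgroup of $K$. This proves the first claim.

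Subgroups of order greater than $|E|$ have $p$-closed automisers, so they are not $\E$-essential. Hence a generator of $H|_E$ extends in $\E$, first to $T$ and then to $S_1$. The extension is induced by an element of $S\rtimes H$ whose $p'$-part generates a conjugate of $H$.
\end{proof}

We write $\F(\ell,q;\gamma)$ and $\F(p,q;\alpha,\beta,\eps)$ for $\F(S)$ in the two cases of Notation \ref{n:groups}. To see that they are exotic, we use the following part of \cite[Theorem 1.2]{FF}.

\begin{theorem}[Flores--Foote]\label{t:FF}
Let $J$ be a finite simple group with Sylow $p$-subgroup $Q$, where $p\ge5$. If $1<A<Q$ and $A$ is strongly closed, then either $|A|=p$; or $Q$ is abelian and $\Omega_1(Q)\le A$; or $J\cong\PSU_3(r)$ for a power $r$ of $p$ and $A=Z(Q)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:new}]
Let $\F=\F(S)$ be twisted, and let $\E\trianglelefteq\F$ be supported on $S_1\ne1$. As $Z(S)=Z$, the strongly closed subgroup $S_1$ contains $P$. So it contains $\langle P^S\rangle=XD_{\ell-1}\ge T$. Then $\Aut_\E(E)$ is a normal subgroup of $K$ containing $U_2$, and it equals $K$. By Lemma \ref{l:sat} and normality, $\Aut_\E(S_1)$ contains $H$ and $[\Aut_S(S_1),H]=\Aut_S(S_1)$. Since $C_S(S_1)\le S_1$, the Sylow axiom gives $S_1=S$. Thus $\E=\F$, and $\F$ is simple.

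A group of minimal order realising $\F$ would therefore be simple. But $XD_{\ell-1}$ is a proper non-abelian strongly closed subgroup, contrary to Theorem \ref{t:FF}. So $\F$ is exotic.

Finally, consider an isomorphism between two systems with $\ell=p$. After composing with an inner automorphism, we may assume that it takes $H$ to $H$. It then preserves $E$, which by coprime action is the only $H$-invariant member of $E^S$, and so it preserves $X$. It also preserves $D=C_S(Z_{p-1}(S)/Z_{p-3}(S))$, and it is semilinear on $\Pi$. After composing with an element of $H$, it acts on $\Pi$ by $(t,b)\mapsto(t^\sigma,\eta b^\sigma)$, where $\sigma\in\Aut(\KK)$ and $\eta\in\KK^*$. It then acts on every layer by $a\mapsto\eta a^\sigma$.

By \eqref{e:action} and \eqref{e:abe}, the second triple of parameters is determined by the first, $\sigma$ and $\eta$. So there are at least $(q^3-1)/(m(q-1))>q^2/m$ isomorphism classes.
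\end{proof}

\section{Recognition results for groups and modules}\label{s:rec}

In this section $r$ denotes a power of $p$. The first result is contained in \cite[Theorem 7.6.1]{GLS}.

\begin{proposition}\label{p:spe}
Let $G$ have a strongly $p$-embedded subgroup and $p$-rank at least $2$. Then $G/O_{p'}(G)$ is almost simple, with socle $J$ say. Either $\Aut(J)$ has $p$-rank $2$, or $J$ is $\PSL_2(r)$ or $\PSU_3(r)$ and has index prime to $p$.
\end{proposition}

\begin{proposition}\label{p:quad}
Let $G$ have a strongly $p$-embedded subgroup, let $Q$ be a Sylow $p$-subgroup, and let $\V$ be an irreducible $\FF_pG$-module. Suppose that $a\in Q$ and $[\V,a,a]=0\ne[\V,a]$. Then $C_G(\V)$ is a $p'$-group, $O^{p'}(G/C_G(\V))$ is $\SL_2(r)$ or $\SU_3(r)$, and $\V$ is a direct sum of natural modules for this group. Moreover, $a\in Z(Q)$.
\end{proposition}
\begin{proof}
By Thompson's theorem on quadratic pairs \cite{Tho,Tim}, the normal closure of $a$ in $G/C_G(\V)$ is a central product of quasisimple groups of Lie type in characteristic $p$. A quotient of $G$ by a normal subgroup of order divisible by $p$ is $p$-solvable. This follows from Proposition \ref{p:spe} if $Q$ is not cyclic, and is well known otherwise. So $C_G(\V)$ is a $p'$-group, and the normal closure is a single group of Lie rank one and of index prime to $p$. Its irreducible quadratic modules are natural by \cite{PS}.
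\end{proof}

Here $|Z(Q)|=r$, and $[\V,a]$ is the same for all $a\in Z(Q)^\#$. Each natural summand contributes a factor $r$ to both $|[\V,a]|$ and $|\V:C_\V(a)|$ for $\SL_2(r)$, and a factor $r^2$ for $\SU_3(r)$.

Let $F$ be essential in a saturated fusion system $\F$ on $S$. The words \emph{invariant} and \emph{chief factor} refer to $\Aut_\F(F)$. A chief factor is \emph{non-central} if $O^{p'}(\Out_\F(F))$ acts non-trivially on it. We often use the fact that an element of $N_S(F)$ which stabilises an invariant series from $F$ to $\Phi(F)$ lies in $F$. Applying Proposition \ref{p:quad} to each chief factor gives the following.

\begin{lemma}\label{l:quad}
Suppose that $a\in N_S(F)\setminus F$ acts quadratically on every factor of a chief series of $F$. Then $L=O^{p'}(\Out_\F(F))$ is $\SL_2(r)$ or $\SU_3(r)$, and all such $a$ map into a subgroup of order $r$ in $\Out_S(F)$. No element of $N_S(F)\setminus F$ centralises a non-central chief factor.

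If an invariant section $V$ has a non-central chief factor, then $|[V,a]|$ and $|V:C_V(a)|$ are at least $r$. If one of them is less than $r^2$, then $L\cong\SL_2(r)$, and this factor is unique and natural.
\end{lemma}

\begin{lemma}\label{l:torus}
Let $\V$ be a natural $\SL_2(q)$-module and $Q$ a Sylow $p$-subgroup of $\SL_2(q)$. Suppose that $Q$ and $\V/C_\V(Q)$ are identified additively with $\KK$ so that $[v,u]$ depends only on the product of the two coordinates. Then the elements of a maximal torus normalising $Q$ act on $Q$ and $\V/C_\V(Q)$ as the scalars $\mu^2$ and $\mu^{-1}$, for $\mu\in\KK^*$.
\end{lemma}
\begin{proof}
This holds in the standard coordinates. The changes of coordinates are additive bijections $f,g$ of $\KK$ such that $f(a)g(b)$ depends only on $ab$. So they are scalar multiples of one field automorphism.
\end{proof}

Call an invariant quotient $F/F_0$ \emph{faithful} if each element of $N_S(F)\setminus F$ acts non-trivially on one of its chief factors. Thus $F$ itself is faithful. The next lemma will control wreath products.

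\begin{lemma}\label{l:double}
Let $F/F_0$ be faithful, and let $F_0\le B\le N_S(F_0)$ with $B$ normalised by $F$. Suppose that $B/F_0$ is elementary abelian and is a direct sum of $d\ge2$ copies of one $F$-module. Then $B\le F$.
\end{lemma}
\begin{proof}
Work modulo $F_0$, and write $B=B_0\otimes\FF_p^d$. Suppose that $B\not\le F$. The vectors $v$ with $B_0\otimes v\le F$ form a proper subspace. So there are submodules $B_1,B_2$, neither contained in $F$, with $B_1\cap B_2=1$. Choose $a_i\in N_{B_i}(F)\setminus F$. Both act quadratically, so Proposition \ref{p:quad} applies to every non-central chief factor.

Let $L=O^p(O^{p'}(\Aut_\F(F)))$, and let $Y\le F$ be minimal among the invariant subgroups not centralised by $L$. Then $Y=[Y,L]$. Every proper invariant subgroup of $Y$ lies in $Y_0=C_Y(L)$, and $Y/Y_0$ is a non-central chief factor. Hence
\[Y_1:=[Y,a_1]Y_0=[Y,a_2]Y_0>Y_0.\]
The group $[F,L]$ centralises $Y_0$, so $[Y_1,[F,L]]\le B_1\cap B_2=1$. Therefore $[F,L]$ centralises $Y$. The three subgroups lemma now gives $Y\le Z(F)$.

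Thus $O^{p'}(\Out_\F(F))$ acts on $Y$ as $\SL_2(r)$ or $\SU_3(r)$. The images of $a_1$ and $a_2$ lie in a subgroup $\SL_2(r)$ whose composition factors on $Y$ are natural or trivial. If $\tau$ is its involution, this subgroup centralises the second factor of $Y=[Y,\tau]\times C_Y(\tau)$. So $[Y,a_1]=Y_1\cap[Y,\tau]=[Y,a_2]$, contrary to $B_1\cap B_2=1$.
\end{proof}

\section{The potential essential subgroups}\label{s:ess}

In this section and the next, $\F$ is a saturated fusion system on $S$ with a $q$-pearl $E=P\times C$, and $T=N_S(E)$. We prove two results.

\begin{proposition}\label{p:R}
After replacing $E$ by an $\F$-conjugate, there are $T\le R\le S$ and $H\le\Aut_\F(R)$ which satisfy Hypothesis \ref{h:R}, with $K$ acting on $P=XZ$ as in Lemma \ref{l:sat}, such that $Z$ is fully normalised and $N_S(Z)=R$.
\end{proposition}

We fix this choice and use the notation of Section \ref{s:groups} for $R$.

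\begin{proposition}\label{p:ess}
Let $\G$ be a saturated subsystem of $\F$ on $R$ which contains $H$. Suppose that every $\G$-morphism defined on $M$ normalises $Z$. Then $M$ is strongly closed in $\G$, and each $\G$-essential subgroup $F$ satisfies one of the following:
\begin{enumerate}
\item $M\le F$;
\item $F=W$, $D$ is $\Aut_\G(W)$-invariant, $[M,C]=W'\cap Z=1$, and $M$ is isomorphic to $S_{\ell-1}(q)$ or $S_\Lambda(q)$; or
\item $F$ is $R$-conjugate to $E$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:R}]
In a model of $N_\F(E)$, the preimage of $K$ is an extension of $Z(E)$ by $K$. The centraliser in it of an involution is a central extension of $K$. This splits, because $\SL_2(q)$ has trivial Schur multiplier. So $K$ lifts to the model, and $T$ satisfies Hypothesis \ref{h:R} with $U_2=T\cap K$ and $H$ a torus of $K$.

Consider all such $(E,R,H)$, where $E$ ranges over the fully normalised conjugates of the given pearl, and choose one with $|R|$ maximal. Any $\F$-isomorphism defined on $R$ transports this choice to another one. Let $G$ be the stabiliser of $Z$ in $\Aut_\F(R)$. Given a $p$-subgroup $Q$ of $G$, we may therefore assume that $R$ is fully normalised and $Q\le\Aut_S(R)$.

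Take $Q=O_p(G)$. By the extension axiom, $H$ extends to the preimage of $Q$ in $N_S(R)$. As $R$ is centric, the extension can be chosen of order $q-1$. Maximality gives $O_p(G)=\Inn(R)$.

Next let $Q$ be generated by a $p$-element which fixes the line $X$. By Lemma \ref{l:aut}(2), this element is induced from $RN_S(E)=R$. So Proposition \ref{p:aut} applies. Every $p$-element of $G$ therefore fixes the line $X$, and hence is inner.

It follows that $R\varphi$ is self-normalising in $N_S(Z\varphi)$, and so equal to it, for every $\varphi\in\mathrm{Hom}_\F(R,S)$. Thus $N_S(Z)=R$. Since some such $\varphi$ takes $Z$ to a fully normalised subgroup, $Z$ is fully normalised.
\end{proof}

For the rest of the section, let $\G$ be as in Proposition \ref{p:ess}. Let $F$ be $\G$-essential, and put $L=O^{p'}(\Out_\G(F))$.

\begin{lemma}\label{l:W}
If $D\le F$ and $M\not\le F$, then Proposition \ref{p:ess}(2) holds.
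\end{lemma}
\begin{proof}
As $[R,X]\le D$, the group $X$ normalises $F$. Suppose first that there is $y\in F\setminus W$. Then $Z\le F'$, since $[U_2,y]=Z$ if $\gamma'=0$ and $D'=Z$ otherwise. By Lemma \ref{l:facts}(3), $[F,X]\le D_{\ell-1}\le F'D_0$. If $\ell<p$, then $X$ centralises $F/F'$. If $\ell=p$, then $D_0\le Z_2(F)\le W_3$ and $[W_3,X]=ZU_2\le F'$, so $X$ stabilises the series $F\ge F'Z_2(F)\ge F'$. In both cases $X\le F$, a contradiction.

So $F=D(F\cap C)$ is $H$-invariant, and $\Out_R(F)\cong X\times N_C(F)/(F\cap C)$. By Proposition \ref{p:spe}, $L/O_{p'}(L)\cong\PSL_2(r)$, and $H$ acts semilinearly on $\Out_R(F)\cong\FF_r$. If $H$ fixed a non-zero vector, it would act as a group of $q-1$ field automorphisms whose fixed field has order $r/q$. This is impossible, so $r=q$ and $F=W$.

Since $\Phi(W)$ is an $H$-invariant subgroup of $W_1$, each $x\in X^\#$ has the same fixed points on $W/\Phi(W)$ as $X$. The $A\times B$ lemma gives $[C_{O_{p'}(L)}(x),X]=1$. As $X$ is not cyclic, it centralises $O_{p'}(L)$, and so $L\cong\mathrm{(P)SL}_2(q)$.

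The only cyclic subgroup of order $q-1$ in $\Gamma\mathrm L_1(q)$ is the group of scalars. So the action of $H$ shows that $L$ induces the given field structure on $X$. A torus of $L$ thus acts on $X$ by the scalars $\mu^2$, for $\mu\in\KK^*$, and it extends to $R$. By Proposition \ref{p:aut} and Lemma \ref{l:aut}(3), it acts on layer $i$ as $\mu^{e-2i}$, for some fixed $e$.

Every invariant subgroup of $W$ is normalised by $XH$. It therefore covers an initial segment of the layers and avoids the others. So a chief series of $W$ divides $\{1,\dots,\ell\}$ into intervals.

Let $\V$ be a non-central chief factor. It is a sum of non-trivial irreducible $L$-modules, so $C_\V(X)\le[\V,X]$ and $|C_\V(X)|=|\V:[\V,X]|$. Also $C_\V(H)\le C_\V(X)$, because $[C,X]=1$. Hence $\V$ covers a non-empty interval $a,\dots,b$ of layers, $\V/[\V,X]$ is layer $b$, and $|C_\V(X)|=q$. There are two possibilities.
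\begin{itemize}
\item If $a<p$, then $C_\V(X)$ is the image of $U_a$, and $|\V|=q^{b-a+1}$.
\item If $a=p$, then $C_\V(X)$ is the image of $D_0$. Here $|D_0|=q$ and $|\V|=q^2$, and we call $\V$ \emph{exceptional}.
\end{itemize}
In both cases $C_\V(x)=C_\V(X)$ for $x\in X^\#$. So $x$ has a single Jordan block on each of the $m$ irreducible summands of $\V\otimes\KK$. By Steinberg's tensor product theorem, $\V\cong V_{b-a}(q)$ in the first case and $\V\cong V_1(q)$ in the second.

In the first case the torus acts on layer $b$ as $\mu^{a-b}$, so $e\equiv a+b\pmod{q-1}$. The same holds, with $a=b$, for a central chief factor which covers a layer. Since $q-1>2p$, only one non-exceptional factor covers any layers. So either $V_{\ell-1}(q)$ is the only non-central factor, or $\ell=p$ and the non-central factors are $V_{p-2}(q)$ and an exceptional one.

In particular, layers $1$ and $2$ belong to the same factor of every chief series. As $\Phi(W)\le W_1$, this forces $Z\cap\Phi(W)=1$. Hence $[M,C]=1$ and $D\le V:=\Omega_1(Z(W))$.

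We have $V=[V,L]\times C_V(L)$. With one non-central factor, this holds because $H^1(\SL_2(q),V_d(q))=0$ for $d\le p-1$ \cite[Corollary 4.5]{AJL}. With two, it holds because the central involution inverts both. The group $[V,L]$ is $XH$-invariant and covers every layer, so it contains $D$. Comparing orders gives $D=[V,L]$, with $D_0=1$ or $|D_0|=q$ respectively. The remark after Proposition \ref{p:coord} identifies $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ess}]
The group $R$ centralises $\Pi$. So Proposition \ref{p:aut} applies to the automisers of $R$ and of the essential subgroups of type (1). The derived subgroups of those of types (2) and (3) meet $Z$ trivially. The Alperin--Goldschmidt theorem therefore gives the following.
\begin{quote}
$(*)$ Let $Q\le R$ with $Q'\cap Z\ne1$, and suppose that all essential subgroups of order at least $|Q|$ are as listed. Then each $\G$-automorphism of $Q$ extends to a $\G$-automorphism of $QM$ which normalises $M$ and preserves the pair of lines $\{X,W\}$.
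\end{quote}
Once the list is known to be complete, $(*)$ for $Q=T$ and a Frattini argument show that $\Aut_\G(E)$ normalises $E\cap M=P\times D_0$. Then $M$ is strongly closed.

Let $F$ be an unlisted essential subgroup of maximal order, and put $V=Z(F)\ge Z$. By Lemma \ref{l:W}, there is a first term $Y$ of $D_1,\dots,D_\ell$ not contained in $F$. It normalises $F$, and $[F,Y,Y]\le Z$. Also $[V,Y]\le Z$, since either $Y\le D_2$ or $V\le C_R(U_2)\le W$. So Lemma \ref{l:quad} applies, and we take $r$ from it.

In each of the cases below, $N_R(F)'\cap Z\ne1$, so $(*)$ applies to $N_R(F)$. Whenever $L\cong\SL_2(q)$, we extend a generator of a torus of $L$ to $N_R(F)M$, and write $h$ for its square. Then $h$ fixes the lines $X$ and $W$. The scalar $\mu$ attached to $h$ by Lemma \ref{l:torus} has order $(q-1)/2$.

\smallskip
\emph{Case 1: $F\le W$.} Here $[F,D]\le Z$. So all non-central chief factors lie in $V$, and $F=C_R(V)$. By Lemma \ref{l:facts}(5), $r\ge|D:C_D(V)|\ge q/p$. Since $|[V,D]|\le q<r^2$, we have $L\cong\SL_2(r)$ with $r\le q$, and there is just one non-central factor.

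Extend a generator of a torus of $L$ by $(*)$. The group it generates has a subgroup $H_0$ of index at most $2m$ which acts diagonally on $\Pi$. This acts on layer $i$ by a character $\eta\xi^{\ell-i}$. The torus is faithful on a section of $Z$, so the character on layer $1$ has order at least $(r-1)/(2m)>p-2$. If $H_0$ centralised two layers, this character would be a power of $\xi$, and $\xi$ would have order at most $p-2$. So $H_0$ centralises at most one layer.

On the other hand, the non-trivial composition factors of the torus on $N_R(F)\ge D$ have total order $r^3\le q^3$. Thus $\ell\le4$. Since $[W,D]\ne1$, we get $\gamma\ne0$ and $(p,\ell)=(5,3)$ or $(7,4)$.

By \eqref{e:gamma}, $C_D(V)$ is now a $\KK$-subspace containing $D_{\ell-2}$. Hence $r=q$ and $N_R(F)=FD$. So $X$ does not normalise $F$, and $D_{\ell-1}\not\le F$. This identifies $N_R(F)/F$ with layer $\ell-1$, and $V/C_V(D)$ with layer $\ell$. By Lemma \ref{l:torus}, $h$ acts on them as $\mu^2$ and $\mu^{-1}$, and so it maps $z(s)$ to $z(\mu s)$. By Lemma \ref{l:aut}(3), it also maps $u_1(a)$ to $u_1(\mu^{3\ell-4}a)$. Thus $(q-1)/2$ divides $p(3\ell-4)-1$, which is $24$ or $55$. This is impossible for $q\ge p^3$.

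\smallskip
\emph{Case 2: $F\not\le W$ and $U_2\not\le F$.} Here $[F,U_2]\le Z$, so again $F=C_R(V)$. By \eqref{e:U2}, $r\ge|U_2:C_{U_2}(V)|\ge q/p$. As in Case 1, $L\cong\SL_2(r)$ with $r\le q$, and there is one non-central factor.

Since $V\cap W\le W_2$, we have $V\not\le W$. The image of $V$ in $\Pi$ has order at least $|V:C_V(U_2)|\ge r\ge p^2$. By Lemma \ref{l:facts}(3) and (4), $F\cap W\le W_1$. Hence $r=q$, $N_R(F)=FU_2$, and $B:=V$ covers a line other than $W$. Set $j=1$.

\smallskip
\emph{Case 3: $F\not\le W$ and $U_2\le F$.} Here $V\le W_2$, so $[V,M]\le Z$. Also $|Z:Z\cap F'|\le p$ by Lemma \ref{l:facts}(3).

Suppose that all non-central factors lie in $V$. Then there are none in $F'$, and $F=C_R(V)$ is normalised by $M$, which acts quadratically on the chief factors. The action on $VF'/F'$ gives $r\le p$. But $r\ge|M:C_M(V)|\ge q/p$, a contradiction.

So $F/V$ has a non-central factor. In particular $D_1\le F$, and $Y=D_{j+1}$ with $j\ge2$. If the invariant subgroup generated by $D_j$ lay in $W$, then $Y$ would centralise every chief factor of $F/V$. So there are $g\in\Aut_\G(F)$ and $y\in D_j^g\setminus W$. The group $D_j^g$ is normal in $F$ and has class at most $2$, so $[F,y;3]=1$. By Lemma \ref{l:facts}(3), $j\le3$. If $j=3$, then $\ell\ge4$ and $D_3$ is abelian, so $[U_3,y,y]=1$, contrary to the same lemma. Hence $j=2$.

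Put $J=ZU_2$. As $[F,Y]\le J$, the same argument gives $g$ with $B:=J^g\not\le W$. Then $|J:C_J(B)|\ge q/p$. Applying $g^{-1}$ shows that the image of $J^{g^{-1}}$ in $\Pi$ has order at least $p^2$. By Lemma \ref{l:facts}(4), $|J:C_J(J^{g^{-1}})|=q$. Applying $g$ shows that $B$ covers a line other than $W$.

Now $[F\cap W,B]\le B\cap W\le C_W(B)\le W_1$, so $F\cap W\le W_2$. Thus $U_3\cap F=1$ and $r\ge q$. As $|[F/V,U_3]|\le q$, we have $L\cong\SL_2(q)$ and $N_R(F)=FU_3$, and $F/V$ has a single non-central factor.

\smallskip
\emph{Conclusion of Cases 2 and 3.} We have $F\cap W\le W_j$ and $N_R(F)=FU_{j+1}$. The abelian subgroup $B$ covers the image of $F$ in $\Pi$, which is a line $\lambda\ne W$. Let $\V$ be the natural factor found above. Comparing orders identifies $\V/C_\V(U_{j+1})$ with $\lambda$, and $[\V,U_{j+1}]$ with layer $j$.

By Lemma \ref{l:torus}, $h$ acts on $\lambda$ as $\mu^{-1}$ and on layer $j+1$ as $\mu^2$. If $\lambda\ne X$, then $h$ is linear and fixes three lines, so it is scalar on $\Pi$. Lemma \ref{l:aut}(3) then gives $\mu^{\ell-j+2}=1$, which is false.

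So $\lambda=X$. By Lemma \ref{l:facts}(6), we may conjugate in $R$ so that $C_R(B)\le E$. Then $F\le XW_j$ and $[F,X]\le F'$, so $X\le F$. Now $N_C(F\cap C)\le N_R(F)=FU_{j+1}$ forces $C\le F$.

If $j=1$, then $F=E$, which is listed. If $j=2$, then $F=T$ and $W_2^g=C_T(B)=E$. This is impossible, because $E$ is fully $\F$-normalised while $N_R(W_2)=R>T$.
\end{proof}

\section{The conjugates of $M$}\label{s:conj}

Let $M=M_1,\dots,M_k$ be the $\F$-conjugates of $M$, and put $Z_i=\gamma_\ell(M_i)$. Choose $\varphi_i\in\mathrm{Hom}_\F(N_S(Z_i),R)$ with $Z_i\varphi_i=Z$ and $\varphi_1=1$.

By Proposition \ref{p:ess}, $M$ is strongly closed in $N_\F(Z)$, so $M_i\varphi_i=M$. Hence the $Z_i$ are distinct, and
\[N_S(M_i)=N_S(Z_i)=C_S(Z_i)=M_iC_i,\]
where $C_i$ is the preimage of $C$ under $\varphi_i$.

\begin{lemma}\label{l:commute}
If $i\ne j$, then $[M_i,M_j]=1$ and $M_j'\le C_i$. In particular, the product $A=Z_1\cdots Z_k$ is direct.
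\end{lemma}
\begin{proof}
Suppose first that $M_i$ and $M_j$ normalise each other. Applying $\varphi_i$, we may assume that $i=1$. Write $Q=MM_j=M_jC^*$, where $C^*=Q\cap C_j$. Then $[M_j,C^*]\le Z_j\le C_R(M)\le W_1$, and $[M_j,C^*]=1$ if $\ell=2$. By Lemma \ref{l:facts}(2), one of $M_j$ and $C^*$ covers $\Pi$. So it contains an element $y$ with image $(1,0)$.

If $y\in M_j$, then $Z\le[D,y;\ell-1]\le[M_j,Q;\ell-1]=Z_j$, which is false. So $y\in C^*$, and Lemma \ref{l:facts}(3) gives $M_j\le W_2$. Thus $Z_j\le M_j'\le C$ and $[M,M_j]\le Z$. By symmetry, $[M,M_j]\le Z\cap Z_j=1$. In particular, the $Z_i$ belonging to a set of commuting conjugates generate their direct product.

Now let $\mathcal A$ and $\mathcal B$ be sets of pairwise commuting conjugates of $M$, each permuted by the product of the other. Let $B$ be the product of $\mathcal B$, which has class $\ell\le p$. Suppose that $y\in B$ moves $M_i\in\mathcal A$. For $g\in M_i$, the element $[g,y;p-1]$ of $\gamma_{p-1}(B)$ acts on $M_i$ as $g$ does. As $M_i$ normalises $\gamma_{p-1}(B)$, we get $Z_i\le M_i'\le\gamma_{p-1}(B)$. Then
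\[1\ne[Z_i,y;p-1]\le\gamma_{2p-2}(B)=1,\]
which is absurd. By symmetry, the members of $\mathcal A\cup\mathcal B$ normalise each other, and so they commute.

Induction along a subnormal series from $M_i$ to $S$ now shows that the $S$-conjugates of $M_i$ commute. One more application, to two $S$-classes, finishes the proof.
\end{proof}

Let $S_0=C_S(A)$, the kernel of the action of $S$ on $\{M_1,\dots,M_k\}$. Put
\[Z^\circ=\prod_i\Bigl(M_i\cap\prod_{j\ne i}M_j\Bigr)=\prod_i\Bigl(Z(M_i)\cap\prod_{j\ne i}Z(M_j)\Bigr).\]
The product of the $M_i$ is direct modulo $Z^\circ$. Since $Z(M_j)\le M_j'$, we have $Z^\circ\le C_i$ for all $i$.

Let $\G_1=N_\F(Z_2\cdots Z_k)$. A morphism defined on $R$ permutes the $M_i$, and $N_S(\prod_{j\ne i}Z_j)=N_S(Z_i)$. So $Z_2\cdots Z_k$ is fully normalised, and $\G_1$ is a saturated system on $R$. It satisfies the hypotheses of Proposition \ref{p:ess}. Hence $M$ is strongly closed in $\G_1$.

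Call $\varphi\in\mathrm{Hom}_\F(Q,S)$ \emph{good} if there is $\sigma\in\mathrm{Sym}(k)$ with
\[(Q\cap M_i)\varphi=Q\varphi\cap M_{i\sigma}\qquad\text{for all }i.\]
Restrictions and composites of good morphisms are good, as are all elements of $\Aut_\F(S)$. If $A\le Q$, the subgroups $Q\cap M_i$ are distinct. In that case $\sigma$ is unique, and good automorphisms of $Q$ normalise $Q\cap S_0$.

\begin{theorem}\label{t:good}
Every morphism in $\F$ is good, and $S_0$ is strongly closed.
\end{theorem}
\begin{proof}
Let $F$ be essential. As an $F$-module, $A$ is the sum of $m$ copies of a permutation module. So $A\le F$ by Lemma \ref{l:double}. It therefore suffices to show that $G=\Aut_\F(F)$ consists of good morphisms.

Choose a counterexample with $(|F\cap S_0|,|F|)$ lexicographically maximal. By the Alperin--Goldschmidt theorem, a morphism defined on a subgroup $Q$ with larger $(|Q\cap S_0|,|Q|)$ is good, and maps $Q\cap S_0$ into $S_0$. In particular, a Frattini argument gives the following.
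\begin{quote}
$(**)$ If a normal subgroup of $G$ contains an element of $\Aut_S(F)\setminus\Inn(F)$, then it generates $G$ together with the good elements.
\end{quote}

\smallskip
\emph{Step 1: an invariant abelian subgroup.} For $g\in G$, the abelian normal subgroup $A^g$ of $F$ acts quadratically on $A$. So $A^g\le S_0$, and $B=\langle A^G\rangle$ is abelian.

The elements of $C_G(A)$ are good, since $M$ is strongly closed in $N_\F(Z)$ and we can transport by the $\varphi_i$. By $(**)$, no element of $N_S(F)\setminus F$ centralises $B$. Hence $F_0=C_S(B)$ is an invariant subgroup of $F$, contained in $S_0$.

Let $I=\{i\mid M_i\not\le F_0\}$. The group $G$ permutes the $M_i$ with $i\notin I$, so $I\ne\emptyset$. For one $i$ in each $F$-orbit on $I$, let $Y_i\le M_i$ be given by Lemma \ref{l:facts}(5), transported by $\varphi_i$. Define the other $Y_i$ by conjugation in $F$.

Then $\bar Y_i=Y_iF_0/F_0$ is elementary abelian of rank at least $2$, and $[Y_i,N_S(M_i)]\le F_0$. Moreover, $[B,y]\not\le Z^\circ$ for $y\in Y_i\setminus F_0$. It follows that the product $\bar Y$ of the $\bar Y_i$ is direct. Let $Y$ be its preimage.

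\smallskip
\emph{Step 2: $F_0=F\cap S_0$.} Suppose that $F/F_0$ is faithful. Lemma \ref{l:double}, applied to each orbit, gives $Y\le F$. For $g\in G$, the group $Y^g$ acts quadratically on $\bar Y$, so it fixes each $i\in I$. It also fixes each $i\notin I$, because $Y$ does and $G$ permutes these $M_i$. So $Y^g$ centralises $A$ for all $g$. Then $Y$ centralises $B$, which is false.

Thus $F/F_0$ is not faithful. By $(**)$, $G$ is generated by good elements and by $p'$-elements which centralise $F/F_0$. So $F\cap S_0$ is invariant. It therefore centralises $B$, and equals $F_0$.

Morphisms defined on $N_S(F_0)$ are good, as $N_{S_0}(F_0)>F_0$. So we may replace $F$ by a conjugate and assume that $F_0$ is fully normalised.

\smallskip
\emph{Step 3: $|I|\ge2$.} If $I=\{i\}$, then $F\le N_S(Z_i)$ and $\varphi_i$ transports $G$ into $\G_1$. So $G$ normalises $F\cap M_i$, and its elements are good, a contradiction.

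\smallskip
\emph{Step 4: reduction to a group of Lie rank one.} Let $\Gamma=\Out_\F(F_0)$, $Q=\Out_S(F_0)$ and $Q_0=\Out_{S_0}(F_0)$. The good automorphisms form a subgroup $\Gamma_0$, with $Q\le\Gamma_0<\Gamma$. We have $\bar Y\le Z(Q_0)$, so $Q_0$ has rank at least $4$.

If $y\in Q_0^\#$ and $y^g\in Q$, then $g$ extends to a subgroup of $S_0$ larger than $F_0$. So $g\in\Gamma_0$ and $y^g\in Q_0$. Thus $Q_0$ is strongly closed, and each $y\in Q_0^\#$ fixes exactly one coset of $\Gamma_0$. In particular, $C_\Gamma(y)\le\Gamma_0$.

The core of $\Gamma_0$ meets $Q_0$ trivially. We factor it out, which preserves these properties, and keep the notation. Let $J$ be a minimal normal subgroup, so that $J\not\le\Gamma_0$. It is not a $p$-group. Nor is it a $p'$-group, since it would then be generated by the $C_J(y)$ with $y\in Q_0^\#$.

Choose a simple factor $J_1\not\le\Gamma_0$ of $J$, and $y\in Q_0\cap Z(Q)$ of order $p$. Then $y$ normalises $J_1$ but does not centralise it. The $Z_p^*$-theorem \cite[Proposition 2.2]{FF} states that an element of order $p$ which commutes with none of its other conjugates is central modulo $O_{p'}$. So there is $g\in J_1$ with $y\ne y^g\in Q$, and then $1\ne[y,g]\in J_1\cap Q_0$.

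It follows that $\Gamma_0$ contains $C_\Gamma(J_1)$ and $N_\Gamma(Q\cap J)$. The latter group is transitive on the simple factors of $J$, so none of them lies in $\Gamma_0$. Hence $J=J_1$ and $C_\Gamma(J)=1$.

As $\Out(J)$ has $p$-rank at most $2$, the group $Q_0\cap J$ is not cyclic. By Theorem \ref{t:FF}, either $J\cong\PSU_3(r)$ or $\Omega_1(Q\cap J)\le Q_0$. In the second case, $J\cap\Gamma_0$ is strongly $p$-embedded in $J$. Since $\Aut(J)$ has $p$-rank at least $4$, Proposition \ref{p:spe} shows that $J$ is $\PSL_2(r)$ or $\PSU_3(r)$, with $r$ a power of $p$.

\smallskip
\emph{Step 5: the contradiction.} Let $\Sigma=Z(Q\cap J)=Z(Q_0\cap J)$. The $p$-elements of $\Aut(J)$ which centralise $\Sigma$ are inner, so $\bar Y\le\Sigma$. The group $N_J(\Sigma)\le\Gamma_0$ acts irreducibly on $\Sigma\cong\FF_r$, and its orbits on $\Sigma^\#$ have length at least $(r-1)/2$. Regard $\Sigma$ again as a subgroup of $\Out_{S_0}(F_0)$. By Sylow's theorem and strong closure, this action is induced by good automorphisms of $F_0$ which normalise $\Sigma$.

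These automorphisms permute the $F_0\cap M_i$. They normalise $Z^\circ$, because each $Z(M_i)$ lies in $F_0$. So they normalise $\Sigma_0$ and permute $\Sigma_1,\dots,\Sigma_k$, where
\[\Sigma_0=\{y\in\Sigma\mid[Z(F_0),y]\le Z^\circ\},\qquad\Sigma_i=\{y\in\Sigma\mid[Z(F_0),y]\le M_iZ^\circ\}.\]
For $i\in I$, we have $\bar Y_i\le\Sigma_i$ and $\bar Y_i\not\le\Sigma_0$. By irreducibility, $\Sigma_0=1$ and $\Sigma$ is the direct product of the non-trivial $\Sigma_i$. There are $s\ge2$ of these, all of the same order $d\ge5$. Their union is invariant and has $s(d-1)<(d^s-1)/2$ non-identity elements. This contradicts the lengths of the orbits.
\end{proof}

\section{Determination of the saturated fusion systems}\label{s:end}

We keep the notation of Section \ref{s:conj}.

\begin{proposition}\label{p:normal}
If $k>1$, then $\F$ has a proper normal subsystem on $S_0$ in which $E_0=P\times(C\cap S_0)$ is a $q$-pearl.
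\end{proposition}
\begin{proof}
Let $Q$ be $\F$-centric and $\F$-radical. Then $N_A(Q)$ stabilises the invariant series $Q\ge Q\cap S_0\ge1$, so $A\le Q$.

Let $\mathcal L$ be the proper locality over $\F$ whose objects are the overgroups of such subgroups. By \cite[Theorem A]{CH}, its partial normal subgroups $\mathcal N$ correspond bijectively to the normal subsystems of $\F$, and the subsystem attached to $\mathcal N$ is supported on $\mathcal N\cap S$.

Each $f\in\mathcal L$ induces a good morphism on an object, and hence a unique permutation. This gives a homomorphism of partial groups $\mathcal L\to\mathrm{Sym}(k)$. It is non-trivial because the $M_i$ are conjugate. Its kernel yields a proper normal subsystem $\F_0$ on $S_0$.

For any $\varphi\in\mathrm{Hom}_\F(T,S)$, the group $E\varphi$ is self-normalising in $C_S(P\varphi)$. So $C_S(P\varphi)=E\varphi$ and $N_S(P\varphi)=T\varphi$. Thus $P$ is fully normalised, and $P$ and $PD_0$ are fully centralised, with centraliser $E$.

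Each element of $\Aut_\F(E_0)$ permutes $M_2,\dots,M_k$, so it lies in $\G_1$ and normalises $E_0\cap M=PD_0$. Its restriction to $PD_0$ extends to $E$. So it normalises $P$ and $K|_P$.

For any $\F$-conjugate $E_0\varphi$, it follows that $N_{S_0}(E_0\varphi)$ normalises $P\varphi$. There is a morphism taking $P\varphi$ to $P$ and $N_{S_0}(P\varphi)$ into $T\cap S_0=E_0U_2$. Hence $E_0$ is centric and fully normalised in $\F_0$.

The normal subgroup $\Aut_{\F_0}(E_0)$ of $\Aut_\F(E_0)$ has Sylow $p$-subgroup $\Inn(E_0)U_2$. So it contains $K$, and its largest normal $p$-subgroup is $\Inn(E_0)$. Its elements which centralise $E_0/P$ and restrict into $K|_P$ form a normal subgroup $K^*\ge K$. The normal $p$-subgroup $C_{K^*}(P)$ is inverted by $Z(K)$, while $K$ centralises $\Inn(E_0)$. Thus $K^*=K$, and $E_0$ is a $q$-pearl of $\F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
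Normal subsystems of a core-free system are core-free. By Proposition \ref{p:normal} and induction on the number of morphisms, we may assume that $k=1$. Then $S=R$, and Proposition \ref{p:ess} applies to $\F$. We use Craven's theorem \cite{Cra} that $O^{p'}(\E)$ is normal in $\F$ whenever $\E$ is weakly normal in $\F$.

Suppose that $W$ is essential, and let $\E$ be the full subcategory of $\F$ on the subgroups of $M$. As $M$ is strongly closed and $S=MC_S(M)$, each fully $\F$-normalised subgroup of $M$ is fully automised and receptive in $\E$. So $\E$ is saturated and weakly normal. Then $O^{p'}(\E)$ is a core-free normal subsystem on $S_{\ell-1}(q)$ or $S_\Lambda(q)$. It is polynomial by \cite[Theorems 1.1 and 1.3]{GPSvB}.

Suppose that $W$ is not essential, and let $\E=\F(M)\le\F$ be the system of Lemma \ref{l:sat}. The Sylow $p$-subgroup $\Aut_S(M)$ of $\Aut_\F(M)$ centralises $M/\Phi(M)$, so it is normal. Hence every element of $\Aut_\F(M)$ extends to $S$.

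The group $\Aut_\F(S)$ permutes $E^S=E^M$ and the corresponding conjugates of $K$. It therefore fixes the line $X$, and normalises $H\Inn(S)$ by Proposition \ref{p:aut}. As $H^S=H^M$, it leaves $\E$ invariant. By Proposition \ref{p:ess}, the $\F$-morphisms between subgroups of $M$ are generated by $\E$ and $\Aut_\F(M)$. So $\E$ is weakly normal, and $\E=O^{p'}(\E)$ is normal and core-free.

The group $C_{D_0}(M)$ is central in $\E$, so it is trivial. Thus $\psi$ is injective on $D_0$. If the parameters in Proposition \ref{p:coord} are not all zero, then $M$ is one of the groups of Notation \ref{n:groups}, and $\E$ is twisted. Otherwise $D_0=1$, $M\cong S_{\ell-1}(q)$, and $\E$ is polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Put $T=N_S(E)$ and $q=|T:E|$. It suffices to show that $O^{p'}(\Out_\F(E))\cong\SL_2(q)$, and that $E$ has just one non-central chief factor, which is natural and lies in $Z(E)$. For then an involution $\tau\in O^{p'}(\Aut_\F(E))$ is central in that group, and $E=[E,\tau]\times C_E(\tau)$ is a $q$-pearl.

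In case (1), take $g\in N_S(T)\setminus T$. Then $E^g$ is an abelian normal subgroup of $T$ different from $E$, so it acts quadratically on $E$. With $r$ as in Lemma \ref{l:quad}, we have $|E:C_E(E^g)|\le|E^g:E\cap E^g|\le r$. That lemma gives the claim.

In case (2), let $G$ be the model. As $p\ge5$, the local $C(G,T)$ theorem \cite{BHS} provides a perfect subnormal subgroup $G_1$ such that $O_p(G_1)$ is a natural module for $G_1/O_p(G_1)\cong\SL_2(r)$. Since $G/E$ has a strongly $p$-embedded subgroup, its component $G_1E/E$ equals $O^{p'}(G/E)$. So $r=q$. Moreover, $[E,G_1]=O_p(G_1)$ is a minimal normal subgroup of $G_1E$, and so it lies in $Z(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:special}]
We may assume that $U_0=Z(E)$ is fully normalised. Put $S_1=N_S(U_0)$. The centraliser of $E/U_0$ in $\Aut_\F(E)$ is $\Inn(E)$, so $E/U_0$ is a $q$-pearl of $N_\F(U_0)/U_0$, with $C=1$. By Lemma \ref{l:commute}, $k=1$ in this quotient. Thus $S_1/U_0=M$, after replacing $E$ by a conjugate.

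The torus $H$ lifts to $\Aut_\F(S_1)$. It centralises $U_0=E'$, because it has determinant $1$ on $E/U_0$. Hence $S_1=[S_1,H]U_0$ centralises $U_0$. Now $U_0=\gamma_{\ell+1}(S_1)$ is characteristic in $S_1$, and so $S_1=S$.

Lift $X$ and $U_1$ to $H$-invariant subgroups of $E$, and choose coordinates on $U_0$ so that $[u_1(a),x(t)]=u_0(at)$. The preimage $\hat D$ of $D$ has class at most $3$. By Lemma \ref{l:digits}(2), the non-trivial isotypic components of its Lie ring span an ideal which complements $U_0$. So $\Phi(\hat D)\le U_1$. No non-trivial subgroup of $U_1$ is $X$-invariant, and therefore $\hat D$ is elementary abelian.

The element $x(1)$ has Jordan blocks of size $\ell+1$ on $\hat D$, so $\ell\le p-1$. The proof of \eqref{e:action} now gives
\[u_i(a)^{x(t)}=\sum_{j=0}^{i}u_{i-j}(at^j/j!)\qquad(0\le i\le\ell).\]
Hence $S\cong S_\ell(q)$. The last assertion follows from \cite[Theorem 1.1]{GPSvB}.
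\end{proof}

\end{document}
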